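\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{nota}[subsection]{Notation}

\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathrm G}
\newcommand{\V}{\mathrm V}
\newcommand{\K}{\mathrm K}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\kk}{\mathbf k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\mo}{\mathfrak o}
\newcommand{\mm}{\mathfrak m}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Height balls in unipotent groups]
{Height balls and rational points on bi-equivariant
compactifications of unipotent groups}
\author{Claude}
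\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, using only one-dimensional characters,
of the theorem of Shalika and Tschinkel on Manin's conjecture
for unipotent groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\G$ be a unipotent group of dimension $n\ge 1$ over a number
field $F$, and $X$ a smooth projective variety containing $\G$ as a
dense open subset. One calls $X$ a {\em bi-equivariant}
compactification if the action of $\G\times\G$ on $\G$ by left and
right translations extends to $X$. An adelic metrization $-\cK_X$ of
the anticanonical bundle gives a height $H$ on $X(F)$. Manin's
conjecture \cite{FMT}, in the form due to Peyre \cite{peyre}, predicts
the growth of
$$
N(B):=\#\{\gamma\in\G(F)\mid H(\gamma)\le B\}.
$$
The prediction was confirmed by Chambert-Loir and Tschinkel for
commutative $\G$ \cite{CLT}, and by Shalika and Tschinkel for the
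Heisenberg group \cite{ST-heis} and then in general \cite{ST}.
Our purpose is to give a simple proof of this last result.

\begin{Theo}
\label{thm:main}
Let $X$ be a smooth projective bi-equivariant compactification of $\G$
whose boundary divisor $X\setminus\G$ has geometrically irreducible
components $D_\al$, $\al\in\cA$. Write
$-K_X=\sum_\al\kappa_\al D_\al$ and
$b=\operatorname{rk}\Pic(X)=\#\cA$. For every continuous adelic
metrization of $-K_X$ one has, as $B\to\infty$,
$$
N(B)\sim\Theta\, B\log(B)^{b-1},\qquad
\Theta:=\frac{\tau(-\cK_X)}{(b-1)!\,\prod_\al\kappa_\al}>0,
$$
where $\tau(-\cK_X)$ is the Tamagawa volume \eqref{eqn:tau}.
\end{Theo}

The number $\Theta$ is Peyre's constant. The factor
$\prod_\al\kappa_\al^{-1}$ is called $c(-K_X)$ in the introduction of
\cite{ST}; in Theorem~1 there it is not displayed and has to be read
as part of $\tau$. That theorem also assumes normal crossings and
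smooth metrics, which we will not need.

The proof in \cite{ST} rests on the spectral decomposition of the
height zeta function. It requires the orbit method, multiplicity
bounds, resolutions of the closures of polarizing subgroups, and
estimates which are uniform over all coadjoint orbits. Recently,
Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} found another proof,
which applies much more generally, in particular to one-sided
compactifications of solvable groups. As outlined in their
introduction, they count in boxes for the heights of all line bundles,
and expand a test function along the central series of $\G$. They show
that averaging over first contacts with a suitable boundary component
contracts the $\mathsf L^2$-norm, and conclude by an induction in which
a function is replaced by its absolute square.

We keep their expansion of the test function, but dispense with the
boxes, the contraction estimate and the induction on absolute squares.
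The point is that, when both actions extend, the adelic height balls
$\{H\le B\}$ equidistribute in $\G(F)\backslash\G(\A)$ as soon as
certain {\em characters} of $\G(\A)$ average to zero on them. Indeed,
suppose that a function $f$ on this quotient transforms by a character
$\chi$ of the center, and that all commutators $[k,g]$ with a given
adele $k$ are central. Then
$$
f(kg)=\chi([k,g])\,f(gk).
$$
If $k$ lies in a small compact subgroup of the finite adeles, then
$g\mapsto kg$ preserves the height balls, while $f(gk)$ is close to
$f(g)$. So we may multiply $f$ by any power of the character
$g\mapsto\chi([k,g])$ almost without changing its average over a ball.
These powers are asymptotically orthogonal, which forces the average
to be small.

The paper is organized as follows. Sections~\ref{sect:groups} and
\ref{sect:geom} contain standard material on unipotent groups and
their compactifications. In Section~\ref{sect:int} we integrate one
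character at a time over height balls. The local computation is a
truncated form of the one in \cite{CLT}, and for normal crossings
boundaries the volume of the balls is a special case of
\cite{CLT-igusa}. As in \cite{TTT}, we retain only first contacts with
the boundary and split off one zeta function for each $D_\al$.
In Section~\ref{sect:count} we carry out the argument sketched above
and deduce the theorem by the smoothing method of \cite{DRS} and
\cite{EM} (see \cite{GMO} and \cite{GN} for adelic versions).
Producing a character from a commutator is a classical device in
dynamics on nilmanifolds (see \cite{parry}, \cite{GT}), and averaging
over shifts before applying Cauchy--Schwarz goes back to van der
Corput. What we add is the use of these devices, together with the left
invariance of the height, to reduce the whole problem to characters.

The outside results we use are the basic theory of $\A/F$ and
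$\zeta_F$, the Lang--Weil estimate, and Delange's Tauberian theorem,
applied only to products of Dedekind zeta functions. The method gives
no error term and no meromorphic continuation of the height zeta
function, and it does not cover one-sided compactifications.

\section{Unipotent groups}
\label{sect:groups}

In this section we describe the quotient
$[\G]:=\G(F)\backslash\G(\A)$ and the continuous functions on it.

\begin{nota}
\label{nota:F}
Let $\A$ be the adele ring of $F$, and $|\cdot|_v$ the module of the
completion $F_v$. For finite $v$ we write $\mo_v$, $\mm_v$, $\kk_v$
for the ring of integers, its maximal ideal and the residue field, and
put $q_v=\#\kk_v$. The letter $S$ denotes a finite set of places.

Fix a nontrivial character $\psi=\prod_v\psi_v$ of $\A/F$, and give
each $F_v$ the self-dual Haar measure. By \cite{tate}, $F$ is discrete
in $\A$, and $\A/F$ is compact of volume $1$, with characters
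$x\mapsto\psi(ax)$, $a\in F$. For almost all $v$ the ring $\mo_v$ has
volume $1$, and $\psi_v$ is trivial on $\mo_v$ but not on
$\mm_v^{-1}$.
\end{nota}

\subsection{Coordinates and measures}
\label{sect:coord}

Put $[h,g]:=h^{-1}g^{-1}hg$, and let
$$
\G=\G_1\supset\G_2\supset\dots\supset\G_{r+1}=\{e\},\qquad
\G_{j+1}=[\G_j,\G],
$$
be the lower central series. Each $\V_j:=\G_j/\G_{j+1}$ is a vector
group, central in $\G/\G_{j+1}$. For $j\ge2$ the commutator map
\begin{equation}
\label{eqn:comm}
\G_{j-1}\times\G\to\V_j
\end{equation}
is a homomorphism in each variable, and its image spans $\V_j$.

Identify $\G$ with its Lie algebra by the logarithm, and choose linear
coordinates $x_1,\dots,x_n$ adapted to the series, listing first those
of $\V_1$, then those of $\V_2$, and so on. By the
Baker--Campbell--Hausdorff formula,
\begin{equation}
\label{eqn:law}
x_i(gh)=x_i(g)+x_i(h)+P_i(g,h),
\end{equation}
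where $P_i$ is a polynomial in the first $i-1$ coordinates of $g$ and
$h$. Thus left and right translations have Jacobian $1$. The measure
$dx_1\cdots dx_n$ is therefore a bi-invariant Haar measure, denoted by
$dg_v$ on $\G(F_v)$ and by $dg$ on $\G(\A)$.

Let $\Omega\subset\A$ be a relatively compact fundamental domain for
$F$. Given $g\in\G(\A)$, formula \eqref{eqn:law} determines, one
coordinate after another, a unique $\gamma\in\G(F)$ with
$\gamma g\in\Omega^n$. Hence $[\G]$ is compact of volume $1$.

For almost all $v$ the set $\G(\mo_v):=\mo_v^n$ is a subgroup. Any
neighborhood of $e$ in $\G(\A)$ contains the subgroup
$\K^S:=\prod_{v\notin S}\G(\mo_v)$ once $S$ is large enough.

\subsection{Eigenfunctions}

A continuous function $f$ on $[\G]$ will be called an
{\em eigenfunction of level $j$} if there is a nonzero linear form
$\ell$ on $\V_j$, defined over $F$, such that
\begin{equation}
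\label{eqn:eigen}
f(gz)=\psi(\ell(z))f(g),\qquad g\in\G(\A),\ z\in\G_j(\A).
\end{equation}
Such a function has integral $0$ over $[\G]$.

\begin{lemm}
\label{lemm:dense}
The constants and the eigenfunctions span a uniformly dense subspace
of the space of continuous functions on $[\G]$.
\end{lemm}

\begin{proof}
Let $C_j$ be the space of continuous functions on $[\G]$ which are
right invariant under $\G_j(\A)$. Then $C_1$ consists of the constants
and $C_{r+1}$ is the whole space. The group $\G_j(\A)$ acts on
$C_{j+1}$ by right translations. Its subgroup $\G_j(F)$ acts
trivially, since $g\gamma\in\gamma g\,\G_{j+1}(\A)$ for
$\gamma\in\G_j(F)$. We get an action of the compact abelian group
$T=\V_j(\A)/\V_j(F)$, whose characters are the $\psi\circ\ell$.

Each $f\in C_{j+1}$ is a uniform limit of functions
$g\mapsto\int_Tp(z)f(gz)\,dz$ with $p$ continuous. By
Stone--Weierstrass we may take $p$ to be a linear combination of
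characters. The trivial character contributes an element of $C_j$, and
the others contribute eigenfunctions of level $j$. Apply this for
$j=r,\dots,1$.
\end{proof}

\section{Geometry}
\label{sect:geom}

From now on $X$ is as in Theorem~\ref{thm:main}. Consider the rational
section
$$
\sigma:=\partial_{x_1}\wedge\dots\wedge\partial_{x_n}
$$
of $-K_X=\det T_X$. By \eqref{eqn:law}, it is invariant under
$\G\times\G$.

\begin{prop}
\label{prop:geom}
The $D_\al$ form a basis of $\Pic(X)=\Pic(X_{\bar F})$ and generate
the effective cone. One has
$\operatorname{div}(\sigma)=\sum_\al\kappa_\al D_\al$, with all
$\kappa_\al\ge1$.
\end{prop}

\begin{proof}
The $D_\al$ form a basis because an affine space has trivial Picard
group and only constant units. If $D=\sum a_\al D_\al$ is equivalent
to an effective divisor, then $H^0(X,\mathcal O(D))\subset F[\G]$ is a
nonzero representation of the unipotent group $\G$. It has a nonzero
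fixed vector, that is, it contains the constants. Thus $D\ge0$.

Finally, $\sigma$ is the wedge product of $n$ left invariant vector
fields. These extend to $X$, by means of the right action, and are
tangent to each $D_\al$. So $\sigma$ is regular on $X$ and vanishes
exactly on the boundary.
\end{proof}

\subsection{Heights}

Fix a smooth projective model $\cX$ of $X$ over a ring of
$S$-integers, to which the embedding of $\G$, the two actions and
$\sigma$ extend. A {\em continuous adelic metrization} of $-K_X$ is a
family of continuous metrics $\|\cdot\|_v$ on $-K_X$ over $X(F_v)$,
with $\|a\xi\|_v=|a|_v\|\xi\|_v$, which for almost all $v$ are given by
the line bundle $\det T_{\cX}$. This does not depend on $\cX$, as two
models agree at almost all places. Put
$$
H_v(g_v):=\|\sigma(g_v)\|_v^{-1},\qquad
H(g):=\prod_vH_v(g_v),\qquad g\in\G(\A).
$$
For almost all $v$ we have $H_v\ge1$, with equality on $\G(\mo_v)$.
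On $\G(F)$ the function $H$ is the height attached to $-\cK_X$.

\begin{lemm}
\label{lemm:height}
\
\begin{enumerate}
\item For almost all $v$, the function $H_v$ is left and right
invariant under $\G(\mo_v)$.
\item For every $a>1$ there is a neighborhood $U$ of $e$ in $\G(\A)$
such that $a^{-1}H(g)\le H(gh)\le aH(g)$ for all $g\in\G(\A)$ and
$h\in U$.
\end{enumerate}
\end{lemm}

\begin{proof}
An element $\mathbf h\in(\G\times\G)(F_v)$ maps the fiber of $-K_X$ at
$x\in X(F_v)$ to the fiber at $\mathbf h\cdot x$, multiplying norms by
a continuous positive factor $J_v(\mathbf h,x)$. Since $\sigma$ is
invariant,
$$
H_v(g)=J_v(\mathbf h,g)\,H_v(\mathbf h\cdot g),\qquad g\in\G(F_v).
$$
For almost all $v$, every integral $\mathbf h$ is an automorphism of
$\cX$ over $\mo_v$, so that $J_v(\mathbf h,\cdot)=1$. This proves (1).
At each of the remaining places, $J_v(\mathbf h,\cdot)\to1$ uniformly
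on the compact space $X(F_v)$ as $\mathbf h$ tends to the identity.
Together with (1), this proves (2).
\end{proof}

\subsection{Peyre's constant}

The metric defines a finite measure $\tau_v$ on $X(F_v)$, given in
local analytic coordinates by
$\|\partial_{y_1}\wedge\dots\wedge\partial_{y_n}\|_v\,dy_1\cdots dy_n$.
The boundary has measure zero, and $d\tau_v=H_v^{-1}dg_v$ on
$\G(F_v)$. Let $\rho_F$ be the residue of $\zeta_F$ at $1$. Since
Galois acts trivially on $\Pic(X_{\bar F})$, the Tamagawa volume of
$X(\A)$ defined in \cite{peyre} is
\begin{equation}
\label{eqn:tau}
\tau(-\cK_X)=\rho_F^b\prod_{v\mid\infty}\tau_v(X(F_v))
\prod_{v\nmid\infty}(1-q_v^{-1})^b\,\tau_v(X(F_v));
\end{equation}
the usual power of the discriminant is contained in our Haar measures.
The set $X(F)$ is dense in $X(\A)$, by weak approximation for affine
space. By Proposition~\ref{prop:geom}, the effective cone contributes
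the factor $\prod_\al\kappa_\al^{-1}/(b-1)!$. So $\Theta$ is the
constant predicted by Peyre.

Dividing one of the metrics by a constant $a>0$ replaces $N(B)$ by
$N(B/a)$ and $\Theta$ by $\Theta/a$, which does not affect the truth of
Theorem~\ref{thm:main}. As $\|\sigma\|_v$ is bounded on $X(F_v)$,
{\em we may and do assume that $H_v\ge1$ for all $v$}.

\section{Height integrals}
\label{sect:int}

In this section we integrate a character of $\G(\A)$ over height
balls. We fix a homomorphism of $F$-groups $\la\colon\G\to\Ga$.
Implied constants and finite sets of excluded places may depend on
$\la$.

\begin{nota}
Let $\cA(\la)$ be the set of $\al$ such that $\la$ has no pole along
$D_\al$. Since regular functions on $X$ are constant,
$\cA(\la)=\cA$ if and only if $\la=0$. For a complex variable $s$ put
$$
s_\al:=1+\kappa_\al(s-1).
$$
Let $\cM$ be the space of Mellin transforms
$$
E(s)=\int_{[1,\infty)}t^{1-s}\,d\nu(t),\qquad\Re(s)\ge1,
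$$
of finite complex measures $\nu$ on $[1,\infty)$. The function $E$
determines $\nu$, and we let $\|E\|$ be the total variation of $\nu$.
Products correspond to multiplicative convolutions, so $\cM$ is a
Banach algebra. Note that $|E(s)|\le\|E\|$ and
$\|q_v^{-s_\al}\|=q_v^{-1}$.
\end{nota}

\subsection{Local integrals}

Let $\eta_v$ be a unitary character of $\G(F_v)$ and
$Y\subset\G(F_v)$ a Borel set. Since
$H_v^{-s}dg_v=H_v^{1-s}d\tau_v$, the integral of $H_v^{-s}\eta_v$ over
$Y$ belongs to $\cM$, and
\begin{equation}
\label{eqn:trivial}
\Big\|\int_YH_v^{-s}\eta_v\,dg_v\Big\|\le\tau_v(Y).
\end{equation}
We recall the Lang--Weil estimate \cite{LW}: a fixed model of an
$F$-variety of dimension $m$ has $O(q_v^m)$ points over $\kk_v$, and
$q_v^m+O(q_v^{m-1/2})$ points if the variety is geometrically
irreducible.

\begin{lemm}
\label{lemm:local}
For almost all $v$ one has, in the norm of $\cM$,
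$$
\int_{\G(F_v)}H_v(g_v)^{-s}\psi_v(\la(g_v))\,dg_v
=1+\sum_{\al\in\cA(\la)}q_v^{-s_\al}+O(q_v^{-3/2}).
$$
\end{lemm}

\begin{proof}
Choose a Zariski neighborhood $U_\al$ of the generic point of $D_\al$,
disjoint from the other components, with \'etale coordinates
$y_1,\dots,y_n$ such that $y_1$ is an equation of
$D_\al^0:=D_\al\cap U_\al$. If $\al\in\cA(\la)$, then $\la$ is regular
on $U_\al$. Otherwise we shrink $U_\al$ so that
$$
\la=u\,y_1^{-d},\qquad d=d_\al\ge1,
$$
with $u$ a unit on $U_\al$. The complement $Z$ of
$\G\cup\bigcup_\al D_\al^0$ in $X$ has dimension at most $n-2$.
Excluding finitely many $v$, we may assume that all these data extend
to $\cX$ over $\mo_v$ with the same properties, that the $d_\al$ are
units in $\mo_v$, and that the last sentence of Notation~\ref{nota:F}
applies to $v$. Write $q=q_v$.

We split $X(F_v)$ into residue discs, the fibers of the reduction map
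to $\cX(\kk_v)$. By Hensel's lemma, \'etale coordinates identify a disc
with a translate of $\mm_v^n$, and $\tau_v$ with the Haar measure, of
mass $q^{-n}$. Regular functions become power series with coefficients
in $\mo_v$.

The discs over $\G(\kk_v)$ make up $\G(\mo_v)$, which contributes $1$.
The discs over $Z(\kk_v)$ have total mass $O(q^{-2})$, and so do the
parts of the discs over $D^0_\al(\kk_v)$ where $|y_1|_v\le q^{-2}$.
By \eqref{eqn:trivial}, they can be discarded.

For each $\al$ there remain $q^{n-1}+O(q^{n-3/2})$ sets
$Y=\{|y_1|_v=q^{-1}\}$, one in each disc over $D_\al^0(\kk_v)$. On
such a set $H_v=|y_1|_v^{-\kappa_\al}=q^{\kappa_\al}$, so that it
contributes
$$
q^{1-s_\al}I_Y,\qquad I_Y:=\int_Y\psi_v(\la)\,dy_1\cdots dy_n.
$$

{\em Case 1: $\al\in\cA(\la)$.} Here $\la$ takes values in $\mo_v$,
and $I_Y=q^{-n}(1-q^{-1})$.

{\em Case 2: $d=1$.} The unit $u$ is constant modulo $\mm_v$ on the
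disc. As $y_1$ runs through the nonzero classes of $\mm_v/\mm_v^2$,
the value of $\la$ runs through the nonzero classes of
$\mm_v^{-1}/\mo_v$. The sum of $\psi_v$ over these is $-1$, so
$I_Y=-q^{-n-1}$.

{\em Case 3: $d\ge2$.} For $w\in\mm_v^{d-1}$ the substitution
$y_1\mapsto(1+w)y_1$ preserves $Y$ and its measure. It does not change
$u$ modulo $\mm_v^d$, and $(1+w)^{-d}\equiv1-d\cdot w$ modulo
$\mm_v^d$. Since $|\la|_v=q^d$ on $Y$, it multiplies $\psi_v(\la)$ by
$\psi_v(-d\cdot\la w)$. At each point of $Y$ this factor is a
nontrivial character of $w\in\mm_v^{d-1}$. Averaging over $w$ gives
$I_Y=0$.

Thus the sum of the $I_Y$ belonging to $\al$ is $q^{-1}+O(q^{-3/2})$
if $\al\in\cA(\la)$, and $O(q^{-2})$ otherwise. As
$\|q^{1-s_\al}\|=1$, the lemma follows.
\end{proof}

\subsection{Euler products}

We use Delange's theorem \cite{delange} in the following form. Let
$L(s)=\sum_{m\ge1}a_mm^{-s}$, with $a_m\ge0$, converge for $\Re(s)>1$.
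Suppose that, for an integer $p\ge1$, the function $(s-1)^pL(s)$
extends holomorphically to a neighborhood of $\Re(s)\ge1$, with value
$c>0$ at $s=1$. Then
$\sum_{m\le B}a_m\sim cB\log(B)^{p-1}/(p-1)!$.

\begin{prop}
\label{prop:char}
Let $S$ be a finite, possibly empty, set of places, and put
$\eta(g):=\prod_{v\notin S}\psi_v(\la(g_v))$. Then
$$
\lim_{B\to\infty}\frac1{B\log(B)^{b-1}}\int_{H(g)\le B}\eta(g)\,dg=
\begin{cases}
\Theta&\text{if }\la=0,\\
0&\text{if }\la\neq0.
\end{cases}
$$
Moreover, $0<\Theta<\infty$.
\end{prop}

\begin{proof}
Let $\eta_v$ be the local components of $\eta$. Define $E_v\in\cM$ as
$\int_{\G(F_v)}H_v^{-s}\eta_v\,dg_v$, multiplied by
$\prod_{\al\in\cA(\la)}(1-q_v^{-s_\al})$ if $v$ is finite.
Lemma~\ref{lemm:local} gives $\|E_v-1\|=O(q_v^{-3/2})$, so that
$E:=\prod_vE_v$ converges in $\cM$. Let $\nu$ be the corresponding
measure. For $\Re(s)>1$ we have
\begin{equation}
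\label{eqn:euler}
\int_{\G(\A)}H^{-s}\eta\,dg=E(s)L(s),\qquad
L(s):=\prod_{\al\in\cA(\la)}\zeta_F(s_\al).
\end{equation}
For $\la=0$ and real $s$ this holds by monotone convergence. That case
shows that height balls have finite volume, and gives the absolute
convergence needed in general.

The Dirichlet series $L(s)=\sum_ma_mm^{-s}$ has nonnegative
coefficients. Put $W(B):=\sum_{m\le B}a_m$. By Delange's theorem, or
trivially if $\cA(\la)=\emptyset$,
$$
\frac{W(B)}{B\log(B)^{b-1}}\longrightarrow c_\la:=
\begin{cases}
\rho_F^b\big/\big((b-1)!\prod_\al\kappa_\al\big)&\text{if }\la=0,\\
0&\text{if }\la\ne0.
\end{cases}
$$
Since a measure is determined by its Mellin transform,
\eqref{eqn:euler} yields
$$
\frac1{B\log(B)^{b-1}}\int_{H\le B}\eta\,dg
=\int_{[1,\infty)}\frac{t\,W(B/t)}{B\log(B)^{b-1}}\,d\nu(t).
$$
We have $W(x)=O(x(1+\log x)^{b-1})$ for $x\ge1$, and $W(x)=0$ for
$x<1$. So the integrand on the right is bounded uniformly in $t\ge1$
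and $B\ge2$. For fixed $t$ it tends to $c_\la$. By dominated
convergence, the limit is $c_\la E(1)$.

If $\la=0$, then $\rho_F^bE(1)$ is the product \eqref{eqn:tau}. It
converges absolutely and has positive factors. Hence
$c_0E(1)=\Theta$ is finite and positive.
\end{proof}

\section{Equidistribution and counting}
\label{sect:count}

In this section we pass from characters to all continuous functions on
$[\G]$, using the left action, and then to rational points, using the
right action.

\begin{nota}
For large $B$ and a bounded continuous function $f$ on $\G(\A)$, let
$\mu_B(f)$ be the mean value of $f$ on the ball $\{H\le B\}$ with
respect to $dg$.
\end{nota}

\begin{prop}
\label{prop:equi}
For every continuous function $f$ on $[\G]$,
$$
\lim_{B\to\infty}\mu_B(f)=\int_{[\G]}f(g)\,dg.
$$
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:dense}, it suffices to show that $\mu_B(f)\to0$
when $f$ satisfies \eqref{eqn:eigen}, with $\ell\ne0$. If $j=1$, then
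$f$ is a multiple of $\psi\circ\ell$, and
Proposition~\ref{prop:char} applies.

Let $j\ge2$. The image of \eqref{eqn:comm} spans $\V_j$, and
$\G_{j-1}(F)$ is Zariski dense in $\G_{j-1}$. So there is a
$\gamma\in\G_{j-1}(F)$ for which the homomorphism
$$
\la\colon\G\to\Ga,\qquad\la(g):=\ell([\gamma,g]),
$$
is nonzero. Fix $\eps>0$, and take $S$ so large that
\begin{itemize}
\item $\gamma\in\G(\mo_v)$ for all $v\notin S$;
\item $H$ is left invariant under $\K^S$;
\item $|f(gh)-f(g)|\le\eps$ for all $g\in\G(\A)$ and $h\in\K^S$.
\end{itemize}
This is possible by Lemma~\ref{lemm:height}(1) and the compactness of
$[\G]$. Let $k\in\K^S$ have component $\gamma$ at every $v\notin S$,
and $e$ at every $v\in S$. Put
$$
\eta(g):=\psi(\ell([k,g]))=\prod_{v\notin S}\psi_v(\la(g_v)).
$$
For every integer $m$ we have $k^mg=gk^m[k^m,g]$, whence
$$
f(k^mg)=\eta(g)^mf(gk^m).
$$
The left side has mean value $\mu_B(f)$, because left translation by
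$k^m\in\K^S$ preserves the ball and the measure. The right side
differs from $\eta(g)^mf(g)$ by at most $\eps$. Therefore
$$
|\mu_B(f)-\mu_B(\eta^mf)|\le\eps.
$$
Averaging over $m=1,\dots,R$ and applying Cauchy--Schwarz, we get
$$
|\mu_B(f)|\le\eps+\sup|f|\cdot
\Big(\frac1{R^2}\sum_{m,m'=1}^R\mu_B(\eta^{m-m'})\Big)^{1/2}.
$$
The terms with $m\ne m'$ tend to $0$ as $B\to\infty$, by
Proposition~\ref{prop:char} for the homomorphism $(m-m')\la$. Thus
$$
\limsup_{B\to\infty}|\mu_B(f)|\le\eps+R^{-1/2}\sup|f|.
$$
Let $R\to\infty$, and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $a>1$ and let $U$ be as in Lemma~\ref{lemm:height}(2). Choose a
continuous function $\phi\ge0$ on $\G(\A)$, of integral $1$ and with
compact support in $U$. Then
$f(g):=\sum_{\gamma\in\G(F)}\phi(\gamma^{-1}g)$ is a continuous
function on $[\G]$ of integral $1$, and
$$
\int_{H(g)\le B}f(g)\,dg
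=\sum_{\gamma\in\G(F)}\int_{H(\gamma h)\le B}\phi(h)\,dh.
$$
Each term on the right lies in $[0,1]$. It equals $1$ if
$H(\gamma)\le B/a$, and $0$ if $H(\gamma)>aB$. Hence
$$
N(B/a)\le\int_{H(g)\le B}f(g)\,dg\le N(aB).
$$
By Proposition~\ref{prop:equi} and the case $\la=0$ of
Proposition~\ref{prop:char}, the integral is asymptotic to
$\Theta B\log(B)^{b-1}$. So the lower and upper limits of
$N(B)/(B\log(B)^{b-1})$ lie between $\Theta/a$ and $a\Theta$.
Letting $a\to1$ completes the proof.
\end{proof}

\end{document}
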